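\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.4cm,vmargin=2.9cm]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\depththree}{\Sigma\Pi\Sigma}
\DeclareMathOperator{\relrk}{relrk}
\DeclareMathOperator{\poly}{poly}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Limits of Closure Under Factoring at Constant Depth\\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharjee et al.\ \cite{bkr} recently proved that in characteristic zero, the factors of a polynomial with a small circuit of depth $\Delta$ have small circuits of depth $\Delta+O(1)$. In characteristic $p$ their method computes only a Frobenius power of the factor, and only over an extension field. We show that both concessions are necessary, and that their theorem is false over \emph{every} field of positive characteristic.

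For every prime $p$ and every $\Delta\geq1$ we give an explicit $N$-variate polynomial $f$ such that a power $f^{p^r}$ of low degree has polynomial size circuits of product-depth $\Delta$ over $\overline{\F}_p$. In contrast, $f$ needs size $N^{(\log N)^{\Omega(1)}}$ at product-depth $2\Delta-1$ over every field of characteristic $p$. Thus extracting a factor can force the depth to double.

Next, we show that over $\F_2$ no constant depth suffices. There is a polynomial size $\depththree$ circuit with a factor of multiplicity one that needs exponential size at every constant depth.
\end{abstract}

\section{Introduction}

In a recent breakthrough, Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf \cite{bkr} proved that constant depth circuits are closed under factoring in characteristic zero. If an $N$-variate polynomial of degree $d$ has a circuit of size $s$ and depth $\Delta$, then each of its factors has a circuit of size $\poly(s,d,N)$ and depth $\Delta+O(1)$. This is the constant depth analogue of Kaltofen's theorem for general circuits \cite{kal}. Earlier bounds at constant depth were polynomial only in restricted cases, such as factors of very small degree \cite{cks}.

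Less is known in characteristic $p$. Let $g$ be an irreducible factor of multiplicity $p^re$, where $p\nmid e$. The method of \cite{bkr} then gives a small circuit for $g^{p^r}$ rather than for $g$, and that circuit uses constants from an extension field. The Frobenius power is an old obstacle. It already appears in Kaltofen's theorem, and the problem of removing it is discussed by Kopparty, Saraf and Shpilka \cite{kss}. Andrews \cite{and} showed how to extract $p$th roots at a cost exponential in the number of variables. This leaves the following question.

\begin{question}\label{q}
Let $\F$ be a field of positive characteristic. If a polynomial of polynomial degree has a polynomial size circuit of depth $\Delta$ over $\F$, must its factors have polynomial size circuits of depth $\Delta+O(1)$?
\end{question}

We show that the answer is no for every such field. Our starting point is a contrast at depth three. Over $\mathbb{Q}$, Gupta, Kamath, Kayal and Saptharishi \cite{gkks} compress two layers of product gates into one, using identities of Fischer \cite{fis} and Saxena \cite{sax}. Chillara and Mukhopadhyay \cite{cm}, building on Grigoriev and Karpinski \cite{gk}, proved that no comparable compression exists over fixed finite fields. We prove that in characteristic $p$ the compression \emph{is} possible for a Frobenius power of the polynomial. We also prove that it is impossible for the polynomial itself, at every constant depth and over every field of characteristic $p$.

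Superpolynomial lower bounds at constant depth were proved by Limaye, Srinivasan and Tavenas \cite{lst}, and extended to all fields by Forbes \cite{for}. Their passage from general circuits to set-multilinear circuits doubles the product-depth. That factor of two is exactly the gap we wish to exhibit, so we need an argument that does not lose it. Our main theorem is the following.

\begin{theorem}\label{main}
Fix a prime $p$ and an integer $\Delta\geq1$. For infinitely many $N$ there are an explicit $N$-variate polynomial $f$ over $\F_p$ of degree $O(\sqrt{\log N})$, and a power $R=2^{O(\sqrt{\log N})}$ of $p$, with the following properties.
\begin{enumerate}
\item Over $\overline{\F}_p$, the polynomial $f^R$ has a circuit of size $N^{O(1)}$ and product-depth $\Delta$.
\item For some nonzero $h\in\F_p[y]$ of degree $N^{O(1)}$, the polynomial $h(y)f^R$ has a circuit over $\F_p$ of size $N^{O(1)}$ and product-depth $\Delta+1$.
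\item Over every field of characteristic $p$, every circuit of product-depth $2\Delta-1$ computing $f$ has size $N^{(\log N)^{\Omega(1)}}$.
\end{enumerate}
The implied constants depend only on $p$ and $\Delta$.
\end{theorem}

We know of no earlier superpolynomial gap between a polynomial and its Frobenius powers in any of these circuit classes. Every field of characteristic $p$ contains $\F_p$, so parts 2 and 3 with $\Delta=c+2$ give the following corollary.

\begin{corollary}
Let $\F$ be any field of positive characteristic and let $c\geq0$ be any integer. There is a family of polynomials of polynomial degree, with polynomial size circuits of product-depth $c+3$ over $\F$, that has factors requiring superpolynomial size at product-depth $(c+3)+c$.
\end{corollary}

Next, we consider the second concession in \cite{bkr}, the extension field. Over $\F_2$ it cannot be removed, even if the factor has multiplicity one and its circuit may have any constant depth. Let $e_d$ denote the elementary symmetric polynomial of degree $d$.

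\begin{theorem}\label{two}
Let $d$ be a power of $2$ and let $n=2d-1$. There is a nonzero polynomial $h$ in $O(\log n)$ variables $y$ such that $h(y)\,e_d(x_1,\dots,x_n)$ has a $\depththree$ circuit of size $n^{O(1)}$ over $\F_2$. Every circuit of product-depth $\Delta$ over $\F_2$ for the factor $e_d$ has size $2^{\Omega(n^{1/2\Delta})}$.
\end{theorem}

The lower bound in Theorem~\ref{two} is that of Razborov \cite{raz} and Smolensky \cite{smo}. What we add is that the hard polynomial divides an easy one.

\subsection*{Proof Idea}

The lower bound in Theorem~\ref{main} has some resemblance to those of \cite{gk,cm}. There the product gates are split at a threshold. Below the threshold, the Frobenius identity $x^q=x$ confines all the derivatives of a gate to a small space. Above it, a gate contributes only a small error. A dimension count on a downward closed set of monomials then finishes the proof.

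Over an infinite field we cannot use $x^q=x$. We work instead in the ring spanned by the set-multilinear monomials, which form a downward closed set. In this ring the Frobenius identity reads $g^p=0$ for every $g$ without a constant term. It follows that a derivative of a product gate is the gate times a polynomial of degree at most $p$ in its inputs and their derivatives, however large the fan-in is. Hence the gate splits into pieces, and we again apply a threshold. The large pieces are negligible by induction on the depth, and a product of small pieces has low rank. To measure rank we use the lopsided relative rank of \cite{lst}, a variant of the partial derivative method \cite{nw}. The hard polynomial is modelled on the depth hierarchy theorem of \cite{lst}, and the use of Diophantine approximation to choose its weights follows \cite{lst,bds}.

The upper bounds exploit what these arguments cannot see. A Frobenius power is zero in the set-multilinear ring. The cofactor in Theorem~\ref{two} is zero at every point over $\F_2$.

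In characteristic zero, a product of affine forms can be made to equal $1+z_1\cdots z_k$ up to terms of higher degree. This underlies the work of Shpilka \cite{shp} and Kumar \cite{kum}, and Orzel \cite{orz} showed that their universality results fail in characteristic $p$. We write down such a product over the integers and reduce it modulo $p$. The coefficient of $z_1\cdots z_k$ may vanish, but the first term that survives is a Frobenius power of the same monomial. Since Frobenius powers are additive, this is enough to merge two layers of products.

\section{Organization}

Section~\ref{prelim} fixes notation and defines the hard polynomial. Section~\ref{gates} bounds the rank of small circuits, and Section~\ref{rank} computes the rank of the hard polynomial. In Section~\ref{halve} we construct the circuits for Frobenius powers and prove Theorem~\ref{main}. Section~\ref{f2} proves Theorem~\ref{two}, and Section~\ref{concl} lists what remains open.

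\section{Preliminaries}\label{prelim}

\subsubsection*{Arithmetic Circuits}

Gates have unbounded fan-in, and sum gates compute linear combinations. The size of a circuit is the number of its nodes and wires. Its \emph{product-depth} is the largest number of product gates on a path. A $\depththree$ circuit has product-depth one. For circuits with alternating layers, a change of $O(1)$ in the depth is a change of $O(1)$ in the product-depth.

We call the constant $1$, the variables and the product gates the \emph{atoms} of a circuit. After merging sum gates, the output is a linear combination of atoms. Likewise, each input of a product gate of product-depth $j$ is a linear combination of atoms of product-depth less than $j$.

\subsubsection*{Set-Multilinear Components}

Let $X=X_1\sqcup\dots\sqcup X_d$ be a set of variables. Let $\R$ be the quotient of $\F[X]$ by all products of two variables, equal or distinct, from the same $X_i$. Then $\R=\bigoplus_{S\subseteq[d]}\R_S$, where $\R_S$ is spanned by the monomials with one variable from $X_i$ for each $i\in S$. We write $g_S$ for the component of $g$ in $\R_S$. The map
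\[
\theta_i(g)=\sum_{S\ni i}g_S
\]
is a derivation of $\R$, since it is induced by $\sum_{x\in X_i}x\,\partial/\partial x$. If $\F$ has characteristic $p$ and $g_\emptyset=0$, then $g^p=0$ in $\R$, because the $p$th power of every nonconstant monomial is zero.

\subsubsection*{Relative Rank}

Give each $i\in[d]$ a nonzero integer weight $w_i$, let $|X_i|=2^{|w_i|}$, and put $w(S)=\sum_{i\in S}w_i$. Arrange the coefficients of $g\in\R_S$ in a matrix. Its rows are the monomials on the positive indices of $S$, and its columns are the monomials on the negative indices. As in \cite{lst}, let $\relrk(g)$ be the rank of this matrix divided by $2^{\sum_{i\in S}|w_i|/2}$. For $g,g'\in\R_S$ and $g''\in\R_{S'}$ with $S\cap S'=\emptyset$, we have
\begin{align}
\relrk(g+g')&\leq\relrk(g)+\relrk(g'),\nonumber\\
\relrk(gg'')&=\relrk(g)\relrk(g''),\label{rr}\\
\relrk(g)&\leq2^{-|w(S)|/2}\leq1.\nonumber
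\end{align}
The second line holds because the matrix of $gg''$ is a Kronecker product. The third holds because the rank is at most the length of the shorter side.

\subsection{The Polynomial Family}\label{family}

Fix a prime $p$ and integers $\Gamma\geq2$ and $K\geq1$. Put $q_{-1}=q_0=1$, and for $1\leq j\leq\Gamma$ put
\[
m_j=2pKq_{j-1},\qquad q_j=m_jq_{j-1}+q_{j-2}.
\]
Our thresholds are $t_j=2Kq_j^2$ for $j\geq0$. They satisfy
\begin{equation}\label{thr}
q_j\geq p\,t_{j-1}\qquad(1\leq j\leq\Gamma).
\end{equation}
Let $d=q_\Gamma$ and $L=d^2$. Define $r_{-1}\geq r_0\geq\dots\geq r_\Gamma$ backwards by
\[
r_\Gamma=0,\qquad r_{\Gamma-1}=d,\qquad r_{j-2}=m_jr_{j-1}+r_j.
\]
The two recurrences show that $q_jr_{j-1}+q_{j-1}r_j$ does not depend on $j$. Taking $j=\Gamma$ and $j=0$ gives
\begin{equation}\label{inv}
q_jr_{j-1}+q_{j-1}r_j=L=r_{-1}+r_0\qquad(0\leq j\leq\Gamma).
\end{equation}

A \emph{block of level $-1$} is a single index of weight $-r_{-1}$. A \emph{block of level $0$} is a single index of weight $r_0$. For $j\geq1$, a \emph{block of level $j$} is a disjoint union of one block of level $j-2$ and $m_j$ blocks of level $j-1$. By induction, a block of level $j$ has $q_j$ indices and weight $(-1)^jr_j$. We take $[d]$ to be a block of level $\Gamma$. By \eqref{inv}, the number $N$ of variables satisfies $2^{L/2}\leq N\leq d\,2^L$.

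For each block $A$ of level $j$ in this decomposition and each $\sigma\in\{0,1\}^{r_j}$, we define $f_{A,\sigma}\in\R_A$. If $A=\{i\}$ has level $-1$ or $0$, the $f_{A,\sigma}$ are the variables of $X_i$. Otherwise let $A$ consist of $A_0$ of level $j-2$ and $A_1,\dots,A_m$ of level $j-1$, where $m=m_j$. Set
\begin{equation}\label{def}
f_{A,\sigma}=\sum_{\tau_1,\dots,\tau_m\in\{0,1\}^{r_{j-1}}}f_{A_0,\,\tau_1\cdots\tau_m\sigma}\ \prod_{i=1}^mf_{A_i,\tau_i},
\end{equation}
where $\tau_1\cdots\tau_m\sigma$ is a concatenation, of length $r_{j-2}$. Since $r_\Gamma=0$, the block $[d]$ has a single polynomial. We call it $f_{\Gamma,K}$.

There are at most $2d$ blocks, and each uses at most $2^L$ products in \eqref{def}. Hence $f_{\Gamma,K}$ has a circuit over $\F_p$ of size $2^{O(L)}$ and product-depth $\Gamma$, in which every product gate has fan-in at most $d$.

The weights were chosen so that small sets cannot be balanced.

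\begin{lemma}\label{imb}
Let $1\leq j\leq\Gamma$. If $B\subseteq[d]$ and $0<|B|<q_j$, then $|w(B)|\geq L/(2q_j)$.
\end{lemma}

\begin{proof}
The \emph{type} of a set is the vector in $\Z^2$ that counts its negative and its positive indices. Let $v_j$ be the type of a block of level $j$. Then $v_{-1}=(1,0)$, $v_0=(0,1)$ and $v_j=m_jv_{j-1}+v_{j-2}$, so $v_{j-1},v_j$ is a basis of $\Z^2$.

Write the type of $B$ as $av_{j-1}+bv_j$. Then $|B|=aq_{j-1}+bq_j$ lies strictly between $0$ and $q_j$, which forces $a\neq0$ and $ab\leq0$. Therefore $|w(B)|=|ar_{j-1}-br_j|\geq r_{j-1}$. Finally, \eqref{inv} gives $L\leq2q_jr_{j-1}$.
\end{proof}

\section{The Derivatives of Product Gates in Characteristic $p$}\label{gates}

In this section $\F$ is any field of characteristic $p$. The next lemma is the only place where the lower bound uses this assumption.

\begin{lemma}\label{der}
Let $T=\prod_{l=1}^k(1+g_l)$, where each $g_l\in\R$ has constant term zero. There are elements $\Lambda_B\in\R_B$, for $\emptyset\neq B\subseteq[d]$, such that for every $S$,
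\[
T_S=\sum_{\pi}\ \prod_{B\in\pi}\Lambda_B ,
\]
where $\pi$ ranges over the partitions of $S$ into nonempty parts. Each $\Lambda_B$ is a sum of at most $k\,d^d$ terms $\pm(g_l)_{B_1}\cdots(g_l)_{B_a}$, in which $B_1,\dots,B_a$ partition $B$ and $a\leq p$.
\end{lemma}

\begin{proof}
Since $g_l^p=0$, the inverse of $1+g_l$ is $\sum_{a<p}(-g_l)^a$. The product rule gives
\[
\theta_i(T)=T\cdot\omega_i,\qquad\text{where}\qquad\omega_i=\sum_{l=1}^k\theta_i(g_l)\sum_{a=0}^{p-1}(-g_l)^a .
\]
Put $\Lambda_B=(\omega_{\min B})_B$. This has the stated form, because $B$ has at most $d^d$ ordered partitions.

Let $S\neq\emptyset$ and $i=\min S$. The $S$-component of $\theta_i(T)$ is $T_S$, and $(\omega_i)_B=0$ unless $i\in B$. Hence
\[
T_S=\sum_{i\in B\subseteq S}\Lambda_B\,T_{S\setminus B}.
\]
The lemma follows by induction on $|S|$, starting from $T_\emptyset=1$.
\end{proof}

We now use the variables and weights of Section~\ref{family}. Let $C$ be a circuit of size $s$ and product-depth at most $\Gamma-1$ that computes a set-multilinear polynomial $f\in\R_{[d]}$.

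Extending the field changes no rank, so we may assume that $\F$ is infinite. Delete the product gates that compute zero. Choose a point $u$ at which no input of a remaining product gate vanishes, and substitute $X+u$ for $X$. The circuit now computes $f(X+u)$, whose $[d]$-component is still $f$. Each product gate is now a scalar times a product as in Lemma~\ref{der}, with $k\leq s$.

Put $\epsilon_j=(s^2d^{2d})^j\,2^{-KL/2}$. We prove the following statement by induction on $j\leq\Gamma-1$.
\begin{quote}
$(*)$ If $g$ is a linear combination of atoms of product-depth at most $j$ and $|S|\geq t_j$, then $\relrk(g_S)\leq\epsilon_j$.
\end{quote}
For $j=0$ the polynomial $g$ is affine and $|S|\geq2$, so $g_S=0$. Let $j\geq1$. Then $g_S$ is a linear combination of at most $s$ components $T_S$ of product gates. By Lemma~\ref{der}, it is a linear combination of at most $s\,d^d$ products $\prod_{B\in\pi}\Lambda_B$. In each of them, the $g_l$ are linear combinations of atoms of product-depth at most $j-1$. We treat the products in two classes.

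\subsubsection*{A large part: $|B|\geq p\,t_{j-1}$ for some $B\in\pi$}

Every term of $\Lambda_B$ has at most $p$ factors. So it has a factor $(g_l)_{B'}$ with $|B'|\geq t_{j-1}$, whose relative rank is at most $\epsilon_{j-1}$ by induction. All other factors have relative rank at most $1$. By \eqref{rr}, the whole product has relative rank at most $s\,d^d\epsilon_{j-1}$.

\subsubsection*{Only small parts: $|B|<p\,t_{j-1}$ for all $B\in\pi$}

By \eqref{thr}, every part has fewer than $q_j$ elements. So there are at least $t_j/q_j=2Kq_j$ parts. Lemma~\ref{imb} gives $\sum_{B\in\pi}|w(B)|\geq KL$. By \eqref{rr}, the product has relative rank at most $2^{-KL/2}\leq\epsilon_{j-1}$.

\medskip

Adding up the products gives $\relrk(g_S)\leq s^2d^{2d}\epsilon_{j-1}=\epsilon_j$, which proves $(*)$. By \eqref{thr} we have $d\geq t_{\Gamma-1}$, so $(*)$ applies to the output with $S=[d]$. We record the conclusion.

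\begin{lemma}\label{upper}
If a set-multilinear polynomial $f\in\R_{[d]}$ has a circuit of size $s$ and product-depth at most $\Gamma-1$ over a field of characteristic $p$, then
\[
\relrk(f)\leq(s^2d^{2d})^{\Gamma-1}\,2^{-KL/2}.
\]
\end{lemma}

\section{The Rank of the Polynomial Family}\label{rank}

\begin{lemma}\label{full}
Over every field, $\relrk(f_{\Gamma,K})=1$.
\end{lemma}

\begin{proof}
In a block $A$ of level $j$, call the indices of sign $(-1)^j$ \emph{major} and the others \emph{minor}. A major monomial has one variable for each major index, and a minor monomial is defined likewise. We claim that there is a bijection $u\mapsto(\sigma,u')$, from the major monomials to the pairs consisting of a string and a minor monomial, such that
\[
f_{A,\sigma}=\sum_{u\mapsto(\sigma,u')}uu'\qquad\text{for every }\sigma .
\]
This is clear at levels $-1$ and $0$, where $u'=1$.

At a higher level, write a major monomial of $A$ as $u=u_0u_1\cdots u_m$ according to the sub-blocks in \eqref{def}. The monomial $u_0$ is major in $A_0$. So it determines a string $\tau_1\cdots\tau_m\sigma$ and a minor monomial $u_0'$ of $A_0$. For $i\geq1$ the monomial $u_i$ is minor in $A_i$. So the pair $(\tau_i,u_i)$ determines a major monomial $u_i'$ of $A_i$. Send $u$ to $(\sigma,u_0'u_1'\cdots u_m')$. Each step is reversible, and this map lists exactly the terms of \eqref{def}. This proves the claim.

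At level $\Gamma$ the string $\sigma$ is empty. Thus the matrix of $f_{\Gamma,K}$ is a permutation matrix.
\end{proof}

Since $d^d\leq2^L$, Lemmas~\ref{upper} and~\ref{full} give the lower bound we need.

\begin{corollary}\label{lb}
Over every field of characteristic $p$, every circuit of product-depth at most $\Gamma-1$ computing $f_{\Gamma,K}$ has size at least $2^{(K/(4\Gamma)-1)L}$.
\end{corollary}

\section{A Depth Halving Argument}\label{halve}

Let $k\geq2$, and let $P$ be the largest power of $p$ that divides $(k-1)!$. Then $P\leq p^{(k-1)/(p-1)}\leq2^{k-1}$. Choose $Q\in\{kP+1,kP+2\}$ not divisible by $p$, so that $Q\leq4^k$. Let $\F$ be a field of characteristic $p$ containing a primitive $Q$th root of unity. Define
\[
G=\{\zeta\in\F^k:\ \zeta_1^Q=\dots=\zeta_k^Q=\zeta_1\cdots\zeta_k=1\},\qquad
U(z)=\prod_{\zeta\in G}\Big(1+\sum_{i=1}^k\zeta_iz_i\Big).
\]
This is a product of $Q^{k-1}$ affine forms.

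\begin{lemma}\label{carry}
There is a nonzero $\gamma\in\F_p$ such that
\[
U(z)=1+\gamma\,(z_1\cdots z_k)^P+(\text{terms of degree greater than }kP).
\]
\end{lemma}

\begin{proof}
Define $\widetilde G$ and $\widetilde U$ in the same way over $\mathbb{C}$. The coefficients of $\widetilde U$ are algebraic integers. They are fixed by the Galois group, which permutes $\widetilde G$, so they lie in $\Z$. Mapping $e^{2\pi\mathrm{i}/Q}$ to a primitive $Q$th root of unity in $\F$ shows that $U$ is the reduction of $\widetilde U$ modulo $p$.

Put $M=z_1\cdots z_k$, and work modulo terms of degree greater than $kP$. The sum $\sum_{\zeta\in\widetilde G}\zeta_1^{a_1}\cdots\zeta_k^{a_k}$ equals $Q^{k-1}$ if the $a_i$ are all congruent modulo $Q$, and equals $0$ otherwise. Since $Q>kP$, only powers of $M$ survive in the power series $\log\widetilde U$. Explicitly,
\[
\log\widetilde U\equiv\sum_{j=1}^P\frac{b_j}{j}M^j,\qquad
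b_j=(-1)^{kj-1}Q^{k-1}\frac{(kj)!}{k\,(j!)^k}
=\pm\,Q^{k-1}(k-1)!\prod_{i=1}^k\binom{ij-1}{j-1}.
\]
Every $b_j$ is therefore divisible by $P$. By Lucas' theorem, $\binom{iP-1}{P-1}\equiv1\pmod p$ for all $i\geq1$. Hence $b_P/P$ is not divisible by $p$.

Exponentiating gives $\widetilde U\equiv\sum_{j=0}^Pu_jM^j$, where the $u_j$ are integers and $u_0=1$. Differentiating with respect to $M$ gives Newton's identities
\[
j\,u_j=\sum_{i=1}^jb_i\,u_{j-i}\qquad(1\leq j\leq P).
\]
For $j<P$, the right side is divisible by $P$ and $j$ is not. So $p$ divides $u_j$. For $j=P$, dividing by $P$ now gives $u_P\equiv b_P/P\not\equiv0\pmod p$.
\end{proof}

\begin{lemma}\label{merge}
Let $H=\prod_{a=1}^k\sum_{b=1}^{s}\prod_{c=1}^kg_{abc}$ for some polynomials $g_{abc}$, and let $D=ksQ^{k-1}$. If $|\F|>D$, then $H^P$ is a linear combination of at most $2^k(D+1)$ products, each of at most $D$ affine forms in the $g_{abc}$.
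\end{lemma}

\begin{proof}
Let $t$ be a new variable and put $T_a(t)=\prod_{b=1}^sU(tg_{ab1},\dots,tg_{abk})$. By Lemma~\ref{carry} and the additivity of $P$th powers,
\[
T_a(t)\equiv1+\gamma\,t^{kP}\sum_b\Big(\prod_cg_{abc}\Big)^P
=1+\gamma\,t^{kP}\Big(\sum_b\prod_cg_{abc}\Big)^P\pmod{t^{kP+1}}.
\]
Consequently $\gamma^kH^P$ is the coefficient of $t^{k^2P}$ in
\[
\prod_{a=1}^k\big(T_a(t)-1\big)=\sum_{I\subseteq[k]}(-1)^{k-|I|}\prod_{a\in I}T_a(t).
\]
This polynomial has degree at most $D$ in $t$. So the coefficient is a linear combination of its values at $D+1$ points of $\F$. At each such point, $\prod_{a\in I}T_a$ is a product of at most $D$ affine forms in the $g_{abc}$.
\end{proof}

\begin{theorem}\label{half}
Suppose $f$ has a circuit over $\F$ of size $s$ and product-depth $2\Delta$, in which every product gate has fan-in at most $k$. Suppose also that $|\F|>k(s+1)Q^{k-1}$. Then $f^{P^\Delta}$ has a circuit over $\F$ of product-depth $\Delta$ and size $(s\,2^{k^2})^{O(1)}$.
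\end{theorem}

\begin{proof}
Let $\mathcal{A}_j$ be the set of atoms of product-depth at most $j$. It has at most $s+1$ elements. By induction on $i$, we build a circuit of product-depth $i$ that computes $H^{P^i}$ for every $H\in\mathcal{A}_{2i}$. The case $i=0$ is trivial.

Let $H\in\mathcal{A}_{2i+2}$. Expand two layers of products, pad with ones and zeros, and absorb the scalars into factors. This gives
\[
H=\prod_{a=1}^k\ \sum_{b=1}^{s+1}\ \prod_{c=1}^kg_{abc},
\]
where each $g_{abc}$ is a linear combination of $\mathcal{A}_{2i}$. The polynomial $H^{P^i}$ has the same expression with $g_{abc}^{P^i}$ in place of $g_{abc}$. These powers are linear combinations of polynomials that have already been computed. Lemma~\ref{merge} therefore computes $H^{P^{i+1}}$ with one more layer of product gates and $(s\,2^{k^2})^{O(1)}$ more wires.

Finally, $f$ is a linear combination of $\mathcal{A}_{2\Delta}$. So $f^{P^\Delta}$ is a linear combination of the polynomials computed at stage $\Delta$.
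\end{proof}

\subsection*{Returning to the prime field}

\begin{lemma}\label{descent}
Fix $\Delta\geq1$. Suppose $F\in\F_p[X]$ has a circuit of size $s$ and product-depth $\Delta$ over $\F_{p^m}$. Then there is a nonzero $h\in\F_p[y]$ of degree $(ms)^{O(1)}$ such that $h(y)F$ has a circuit over $\F_p$ of size $(ms)^{O(1)}$ and product-depth $\Delta+1$.
\end{lemma}

\begin{proof}
Write $\F_{p^m}=\F_p[t]/(\mu)$. In every linear combination of atoms, replace each coefficient by its representative of degree less than $m$. The circuit now computes some $\Phi(X,t)\in\F_p[X,t]$ with $\Phi\equiv F\pmod\mu$.

By induction, a product gate of product-depth $j$ has degree at most $jms^j$ in $t$. So $\Phi$ has degree at most $J=(\Delta+1)ms^\Delta$ in $t$. Reducing modulo $\mu$ and taking the term free of $t$ shows that $F$ is an $\F_p$-linear combination of the coefficients of $t^0,\dots,t^J$ in $\Phi$.

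Interpolate at the points $1,y,\dots,y^J$, and let $h(y)\neq0$ be their Vandermonde determinant. By Cramer's rule,
\[
h(y)F=\sum_{j=0}^Jc_j(y)\,\Phi(X,y^j),
\]
where $h$ and the $c_j\in\F_p[y]$ have degree at most $J^3$.

It remains to implement linear combinations whose coefficients are polynomials in $y$. Expand each of them into terms $y^aH$, where $H$ is an atom. If $H$ is a product gate, compute $y^aH$ by a copy of that gate with $a$ further inputs equal to $y$. If $H$ is a variable or $1$, use a new product gate at the bottom. This adds one to the product-depth, and the size is polynomial in $J$ and $s$.
\end{proof}

\subsubsection*{Fixing the parameters}

Take $\Gamma=2\Delta$ and $f=f_{\Gamma,K}$, and let $K$ tend to infinity. Then $\log N=\Theta(L)$ and $d=\Theta(\sqrt{\log N})$.

The circuit for $f$ in Section~\ref{family} has size $2^{O(L)}$ and product fan-in at most $k=d$, and $k^2=L$. Put $R=P^\Delta\leq2^{d\Delta}$. Theorem~\ref{half} gives a circuit for $f^R$ of product-depth $\Delta$ and size $2^{O(L)}=N^{O(1)}$. This proves part 1 of Theorem~\ref{main}.

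That circuit can be built over any $\F_{p^m}$ that is large enough and satisfies $Q\mid p^m-1$. The order of $p$ modulo $Q$ is at most $Q$, so we can take $m\leq Q+O(L)=N^{O(1)}$. Lemma~\ref{descent} now proves part 2.

Finally, $q_j\leq3pKq_{j-1}^2$ for all $j\geq1$, and so $d\leq(3pK)^{2^\Gamma}$. Hence $K=\Omega\big((\log N)^{2^{-2\Delta-1}}\big)$. By Corollary~\ref{lb}, every circuit of product-depth $2\Delta-1$ for $f$ has size $N^{\Omega(K)}$. This proves part 3 and completes the proof of Theorem~\ref{main}. \qed

\section{A Factor That Is Hard at Every Constant Depth Over $\F_2$}\label{f2}

In this section we prove Theorem~\ref{two}. Let $d=2^r$, $n=2d-1$ and $\ell=r+2$. Let $V$ be the set of all $4d$ linear forms over $\F_2$ in $y_1,\dots,y_\ell$. We use Ben-Or's interpolation formula (see \cite{sw}) with the elements of $V$ in place of field constants.

\begin{lemma}\label{benor}
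Over $\F_2$,
\[
\sum_{\alpha\in V}\alpha^{3d}\prod_{i=1}^n(\alpha+x_i)=h(y)\,e_d(x),
\qquad\text{where}\qquad
h(y)=\sum_{\pi\in S_\ell}\prod_{i=1}^{\ell}y_{\pi(i)}^{2^{i-1}}\neq0.
\]
\end{lemma}

\begin{proof}
Put $W_k=\sum_{\alpha\in V}\alpha^k$. The left side equals $\sum_{j=0}^ne_j(x)\,W_{5d-1-j}$. If $k=\sum_{i\in I}2^i$ in binary, then
\[
W_k=\sum_{a\in\F_2^\ell}\ \prod_{i\in I}\Big(\sum_{j=1}^\ell a_jy_j^{2^i}\Big).
\]
A monomial in $a$ sums to zero over $\F_2^\ell$ unless it contains every $a_j$. So $W_k=0$ when $|I|<\ell$, and $W_{4d-1}=h$.

The indices that occur satisfy $3d\leq k\leq5d-1$. If $k<4d-1=2^\ell-1$, then $|I|<\ell$. If $4d\leq k<5d$, then $|I|\leq1+r<\ell$. Only the term $j=d$ remains.
\end{proof}

This is the required $\depththree$ circuit. The factor $e_d$ has multiplicity one, since it is multilinear and $h$ does not involve $x$.

For completeness we include the lower bound of \cite{raz,smo}, in the form given by Kopparty and Srinivasan \cite{ks}. As in \cite{cm}, it discards a small error set and then finds a nonzero polynomial that would have to vanish everywhere.

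Suppose a circuit of size $s$ and product-depth $\Delta$ over $\F_2$ computes $e_d$. By Lucas' theorem, $e_d(x)=1$ at $x\in\F_2^n$ exactly when $x$ has Hamming weight at least $d$. Put $b=\lceil\log_2(8s)\rceil$. Replace each product gate $\prod_ig_i$ by
\[
\prod_{u=1}^b\Big(1+\sum_ic_{ui}(1+g_i)\Big),
\]
with independent uniform $c_{ui}\in\F_2$. On a fixed input, a gate with correct inputs errs with probability at most $2^{-b}$. So some polynomial $g$ of degree at most $b^\Delta$ agrees with $e_d$ outside a set $E$ of at most $2^n/8$ points.

Suppose that $b^\Delta\leq\sqrt n/4$. Each binomial coefficient $\binom ni$ is at most $2^n/\sqrt n$. So the multilinear monomials of degree at most $d-1-b^\Delta$ number at least $2^{n-1}-b^\Delta2^n/\sqrt n\geq2^n/4>|E|$. Hence some nonzero $\varphi$ in their span vanishes on $E$.

The function $\varphi g=\varphi e_d$ has degree at most $d-1$ and vanishes on all points of weight at most $d-1$. It is therefore zero, since a minimal monomial of its multilinear form would exhibit a point of that weight where it is nonzero. After a translation by the all-ones vector, the same reasoning shows that $\varphi(1+g)$ is zero. So $\varphi=0$, a contradiction.

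Thus $b^\Delta>\sqrt n/4$, which gives $s\geq2^{(\sqrt n/4)^{1/\Delta}-4}$. This proves Theorem~\ref{two}. \qed

\section{Conclusion}\label{concl}

Question~\ref{q} has a negative answer over every field of positive characteristic. Over $\F_2$, the class of all constant depth circuits is not closed under factoring. We have not proved this stronger statement for any other field. There our results force the depth to grow by a factor of about two, and it is open whether some larger constant depth always suffices.

For the other finite fields, the stronger statement holds unless Majority is in non-uniform $\mathsf{ACC}^0$. Indeed, Ben-Or's formula and Lemma~\ref{descent} give small constant depth circuits for nonzero multiples of the polynomials $e_{p^j}$. On Boolean inputs these polynomials compute the base $p$ digits of the Hamming weight, and constant depth circuits over a fixed finite field can be evaluated in $\mathsf{ACC}^0$.

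Over $\overline{\F}_p$, the main question is whether Frobenius powers can save more than a constant factor in depth. Our results say nothing about $p$th roots of circuits of unrestricted depth.

\end{document}
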